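\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Selecting among arbitrary estimators without sacrificing data,\\ for almost every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the choice of one among $M$ arbitrary density estimators, all computed from the whole sample, when no other data are available. For a given sample size no rule can come close to the best of them, even if $M=2$. We show that such sample sizes are rare and we count them. A rule based on robust tests has a squared Hellinger loss within a universal factor of the larger of $\delta$ and the best of the $M$ losses, except at an expected number $O(\delta^{-1}\log(1+MN\delta))$ of the first $N$ sample sizes. This holds for all $\delta$ and $N$, with no assumption on the estimators or on the distribution, and the count is optimal. Whenever the oracle risk is of larger order than $1/n$, it is therefore attained up to a constant along a set of sample sizes of density one. For the Kullback-Leibler loss a mixture attains it with constant one. We also show that the remainder $V\log M/n$ of V-fold methods cannot be improved for general procedures, and that choosing $V$ from the data turns it into $V\log(MV)/n$, which is again optimal.
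\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\it Key words and phrases.} Estimator selection, T-estimation, V-fold cross-validation, Hellinger loss, oracle inequality.}}

\section{Introduction}
This paper is about the price of validation. A statistician runs several procedures on a sample and wants to keep the best result. The methods that apply to all procedures set some observations aside, so their guarantees refer to what the procedures would have achieved with less data. We ask whether one can compete with the procedures as they are actually used, on all the data, while knowing nothing about how they work.

\subsection{The problem of procedure choice}
Let $X_1,X_2,\ldots$ be i.i.d.\ with distribution $P_s$ on a measured space $(\Xcal,\mu)$, and let $\Scal$ be the set of probability densities with respect to $\mu$. A \emph{procedure} is a measurable map from $\bigcup_{k\ge1}\Xcal^k$ to $\Scal$. We use the Hellinger distance,
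\[
h^2(P,Q)=\frac12\int\left(\sqrt{dP}-\sqrt{dQ}\right)^2\le1,
\]
and write $h(s,t)$ for $h(P_s,t\cdot\mu)$. Except in Section~\ref{sec:KL}, $P_s$ need not have a density. Given a finite or countable family $\{\Acal_m,\,m\in\Mcal\}$ of procedures, we set
\[
\hs_{m,k}=\Acal_m(X_1,\ldots,X_k),\qquad L_m(k)=h^2(s,\hs_{m,k}),\qquad R_m(k)=\E_s[L_m(k)].
\]
The family comes with weights $\Delta_m$ such that $\sum_me^{-\Delta_m}\le1$, for instance $\Delta_m=\log M$ when $|\Mcal|=M$. For $\Delta\ge\min_m\Delta_m$, the \emph{oracle loss} and the \emph{oracle risk} are
\[
L^*_\Delta(k)=\min_{\Delta_m\le\Delta}L_m(k)\qquad\mbox{and}\qquad R^*_\Delta(k)=\min_{\Delta_m\le\Delta}R_m(k).
\]
The problem, as Birg\'e, Magalh\~aes and Massart state it in \cite{BMM}, is to choose $\hm_n$ from $X_1,\ldots,X_n$ so that $\hs_{\hm_n,n}$ is nearly as good as the best of the $\hs_{m,n}$. The letter $C$ denotes universal constants, which may change from line to line.

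\subsection{Data splitting and its cost}
Extending the hold-out of Birg\'e \cite{Birge06}, the authors of \cite{BMM} built a V-fold method from robust tests. Its risk is at most
\begin{equation}\label{eq:BMM}
C\inf_{m\in\Mcal}\left\{R_m\left(n-\frac nV\right)+\frac{V(\Delta_m+1)}{n}\right\}.
\end{equation}
This holds for the selected estimator under a condition on the procedures, their Assumption (LOSS), and otherwise for an average of partial estimators. The first term is not the risk at size $n$, the second grows with $V$, and the best $V$ depends on $s$.

Other general results share this limitation. The progressive mixtures of Barron \cite{Barron}, Catoni \cite{Catoni} and Yang \cite{Yang} compete with the risk at a smaller sample size, or with an average of the risks over sample sizes. Likelihood cross-validation is compared in \cite{vdL} with the oracle for the training sample, and reaching the full-sample oracle requires the assumption that the two oracle risks are equivalent. Selection without loss of data is available for special estimators, such as projection or kernel estimators \cite{AL,GL,LMR}, and for estimators that are well approximated by given models \cite{Baraud}. The sharp results on hypothesis selection \cite{BKM,KST} concern candidates that do not depend on the sample. On the negative side, \cite{LB} and \cite{NUW} show limits on \emph{evaluating} an algorithm. They do not settle whether one can \emph{select} a good estimator, which does not require knowing its risk.

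\subsection{An alternative point of view}
At a given sample size the problem has no solution. We shall see that an inequality of the form $\E_s[h^2(s,\ts)]\le\kappa(\min_mR_m(n)+r)$ can hold for all pairs of procedures only if $r$ exceeds a constant depending on $\kappa$ alone. The obstacle is a procedure that has just become accurate, so that there are no observations left to confirm it.

However, an accuracy $\delta$ is reached for the first time only once, and about $1/\delta$ further observations suffice to recognize it. This suggests counting the sample sizes at which selection fails. Our main result (Theorems~\ref{thm:main} and \ref{thm:count}) is that, for $M\ge2$ arbitrary procedures, a suitable universal constant $\kappa_0$ and $\delta\le1/(16\kappa_0)$, the minimax value of
\[
\E_s\,\#\left\{n\le N:\ h^2(s,\hs_{\hm_n,n})>\kappa_0\left(\min_mL_m(n)\vee\delta\right)\right\}
\]
is of the exact order
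\[
\min\left\{N,\ \frac{\log(1+MN\delta)}{\delta}\right\}.
\]
A single rule attains this order for all $N$ and $\delta$. The benchmark is the best \emph{realized} loss on the full sample, and the best procedure may change with every $n$. It follows that the oracle risk is attained up to a constant for almost every $n$, as soon as it is of larger order than $1/n$. For the Kullback-Leibler loss the constant can be taken to be $1+o(1)$. To our knowledge these are the first comparisons with the full-sample oracle that put no condition on the structure of the procedures or on the regularity of their risks.

The tests and the tournament that we use are Birg\'e's \cite{Birge83,Birge06}. Making the less reliable candidate win by a logarithmic margin is the idea of Lepski's method \cite{Lepski}, and our lower bounds are changes of measure in the manner of \cite{Lepski,BL}. The logarithm in the count is analogous to Lorden's bound on the delay of change-point detection \cite{Lorden}.

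\subsection{Organization of the paper}
Section~\ref{sec:T} constructs the selection rule and proves the main upper bound. Section~\ref{sec:V} deals with a fixed sample size and the choice of $V$. Section~\ref{sec:KL} treats the Kullback-Leibler loss. The lower bounds are proved in Section~\ref{sec:P}.

\section{T-selection with several splits}\label{sec:T}

\subsection{Tests between Hellinger balls}
We rely on the following result of Birg\'e \cite[Corollary 1]{Birge13}, which is Assumption (TEST) of \cite{BMM} with $\theta=1/4$. For $t,u\in\Scal$ and $z\in\mathbb{R}$, there is a test between $t$ and $u$, based on $v$ i.i.d.\ observations, such that for every $P_s$
\begin{align}
\Pb_s[u\mbox{ beats }t]&\le\exp\left[-vh^2(t,u)/4-z\right]\quad\mbox{if }h(s,t)\le h(t,u)/4,\label{eq:test1}\\
\Pb_s[t\mbox{ beats }u]&\le\exp\left[-vh^2(t,u)/4+z\right]\quad\mbox{if }h(s,u)\le h(t,u)/4.\label{eq:test2}
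\end{align}
We say that $u$ has \emph{handicap} $z$. These bounds will be combined with
\begin{equation}\label{eq:elem}
(y-y_0)_+\,e^{-vy/4}\le(2/v)\,e^{-vy_0/4}\qquad\mbox{for all }y,y_0\ge0.
\end{equation}

Suppose that one test has been performed for each pair in a finite family $(t_a)$. Let $\Dcal(a)$ be the largest distance from $t_a$ to a density that beats it, and $0$ if there is none. The \emph{winner} is $t_{\widehat a}$, where $\widehat a$ is the first minimizer of $\Dcal$. Since $h(t_a,t_{\widehat a})\le\Dcal(a)\vee\Dcal(\widehat a)=\Dcal(a)$,
\begin{equation}\label{eq:winner}
h^2(s,t_{\widehat a})\le2h^2(s,t_a)+2\Dcal^2(a)\qquad\mbox{for all }a.
\end{equation}

\subsection{A two-round estimator}\label{sub:two}
Fix $n$ and a countable set $\Ccal$ of \emph{candidates} $a=(m,k)$ with $1\le k<n$. Give them weights $w_a$ such that $\sum_ae^{-w_a}\le1$, and put
\[
t_a=\hs_{m,k},\qquad p_a=n-k,\qquad r_a=\frac{w_a+\log(en/p_a)}{p_a}.
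\]
Thus $p_a$ is the number of observations that $t_a$ has not used. Discard the candidates with $r_a\ge1$. Finitely many remain, all with $p_a\ge2$. If none remains, let $\ts$ be any fixed density. Otherwise, for $q=1,2,4,\ldots$, let $\Ccal_q$ consist of the remaining candidates with $2q\le p_a<4q$. We only consider those $q$ for which $\Ccal_q$ is not empty, so that $q<n/2$.

\begin{itemize}
\item \emph{First round.} For each $q$, test the pairs $t_a,t_b$ with $a,b\in\Ccal_q$ on the observations $X_{n-2q+1},\ldots,X_{n-q}$, giving $t_b$ the handicap $w_b-w_a$. Call the winner $u_q$.
\item \emph{Second round.} For each pair $q<q'$, test $u_q$ against $u_{q'}$ on the last $q$ observations, giving $u_q$ the handicap $z_q=2\log(n/q)$. Call the winner $\ts$.
\end{itemize}
Each test uses observations that are independent of the two densities it compares.

\begin{theorem}\label{thm:split}
For every $P_s$ there is a random variable $Z\ge0$ with $\E_s[Z]\le C/n$ such that
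\begin{equation}\label{eq:split}
h^2(s,\ts)\le C\inf_{a\in\Ccal}\left\{h^2(s,t_a)+r_a\right\}+Z.
\end{equation}
In particular, $\E_s[h^2(s,\ts)]\le C\inf_{a=(m,k)\in\Ccal}\{R_m(k)+r_a\}$.
\end{theorem}

\begin{proof}
The discarded candidates need no argument, because $h\le1$. For distinct $a,b\in\Ccal_q$ define
\[
Y_{a,b}=\left(h^2(t_a,t_b)-\frac{8w_a+4z_q}{q}\right)_+\1\{t_b\mbox{ beats }t_a,\ h(s,t_a)\le h(t_a,t_b)/4\}.
\]
Conditionally on $X_1,\ldots,X_{n-2q}$, the test bounds and \eqref{eq:elem} give $\E_s[Y_{a,b}]\le(2/q)e^{-z_q-w_a-w_b}$. The sum $Y$ of all these variables therefore satisfies $\E_s[Y]\le\sum_q2q/n^2\le2/n$. In the first round, $\Dcal^2(a)\le16h^2(s,t_a)+(8w_a+4z_q)/q+Y$. By \eqref{eq:winner},
\begin{equation}\label{eq:round1}
h^2(s,u_q)\le34h^2(s,t_a)+\frac{16w_a+8z_q}{q}+2Y\qquad\mbox{for all }a\in\Ccal_q.
\end{equation}

For $q<q'$, write $d=h(u_q,u_{q'})$ and
\begin{align*}
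Y'_{q,q'}={}&d^2\,\1\{u_q\mbox{ beats }u_{q'},\ h(s,u_{q'})\le d/4\}\\
&+\left(d^2-8z_q/q\right)_+\1\{u_{q'}\mbox{ beats }u_q,\ h(s,u_q)\le d/4\}.
\end{align*}
Condition on $X_1,\ldots,X_{n-q}$. By \eqref{eq:test1}, \eqref{eq:test2} and \eqref{eq:elem}, each of the two terms has expectation at most $(2/q)e^{-z_q}=2q/n^2$. There are at most $\log_2(n/q)$ values $q'>q$, so the sum $Y'$ of these variables satisfies
\[
\E_s[Y']\le\frac4n\sum_q\frac qn\log_2\frac nq\le\frac Cn.
\]
In the second round, $\Dcal^2(q)\le16h^2(s,u_q)+8z_q/q+Y'$ for every $q$. Indeed, let $u_{q'}$ beat $u_q$ and be at distance at least $4h(s,u_q)$ from it. The squared distance is then at most $Y'_{q',q}$ if $q'<q$, and at most $8z_q/q+Y'_{q,q'}$ if $q'>q$. Using \eqref{eq:winner} again,
\[
h^2(s,\ts)\le34h^2(s,u_q)+16z_q/q+2Y'.
\]
We insert \eqref{eq:round1} and note that $q>p_a/4$ for $a\in\Ccal_q$. This proves \eqref{eq:split} with $Z=68Y+2Y'$. The last assertion follows since $r_a\ge1/n$.
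\end{proof}

The handicap $z_q$ is what makes the combination of splits possible. A candidate validated on $q$ observations may win by mistake and cost about $1/q$. The handicap makes this so unlikely that all the small splits together cost only $C/n$.

\subsection{The selection rule}\label{sub:rule}
We now take as candidates all the pairs $(m,k)$ with $1\le k<n$. For a permutation $\sigma$ of $\{1,\ldots,n-1\}$, give $(m,\sigma(i))$ the weight $\Delta_m+\log(i(i+1))$, and let $\ts^{\,\sigma}$ be the resulting estimator. The \emph{pilot} $\overline s_n$ is the average of the $\ts^{\,\sigma}$ over all $\sigma$. Our rule selects the full-sample estimator closest to the pilot:
\begin{equation}\label{eq:rule}
\hm_n\in\operatorname*{argmin}_{m:\ \Delta_m\le n}h(\overline s_n,\hs_{m,n}).
\end{equation}
If $n=1$ or no $m$ has $\Delta_m\le n$, the choice is arbitrary. By the triangle inequality,
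\begin{equation}\label{eq:proj}
h^2(s,\hs_{\hm_n,n})\le2L_m(n)+8h^2(s,\overline s_n)\qquad\mbox{whenever }\Delta_m\le n.
\end{equation}

\begin{lemma}\label{lem:pilot}
There is a variable $Z_n\ge0$ with $\E_s[Z_n]\le C/n$ such that, simultaneously for all $\Delta$, all integers $q\ge1$ and all sets $G\subset\{1,\ldots,n-q\}$ with $|G|=q$,
\[
h^2(s,\overline s_n)\le C\left[\max_{k\in G}L^*_\Delta(k)+\frac{\Delta+\log(en/q)}{q}\right]+Z_n.
\]
For deterministic $\Delta$ and $G$, the risk $\E_s[h^2(s,\overline s_n)]$ is bounded by $C$ times the same bracket with $R^*_\Delta$ in place of $L^*_\Delta$.
\end{lemma}

\begin{proof}
Let $i_\sigma$ be the first $i$ such that $\sigma(i)\in G$. Apply Theorem~\ref{thm:split} to $\ts^{\,\sigma}$ and bound the infimum by its value at $(m,k)$, where $k=\sigma(i_\sigma)$ and $m$ attains $L^*_\Delta(k)$, or $R^*_\Delta(k)$ for the risk bound. This candidate has $p_a\ge q$ and $w_a\le\Delta+2\log(1+i_\sigma)$. The average of $i_\sigma$ over $\sigma$ is $n/(q+1)$, so that of $\log(1+i_\sigma)$ is at most $\log(en/q)$. We conclude by averaging over $\sigma$, since $t\mapsto h^2(s,t)$ is convex.
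\end{proof}

\subsection{The main result}
The next lemma is deterministic. It says that, for any sequence, most terms are preceded well in advance by many terms that are almost as small.

\begin{lemma}\label{lem:count}
Let $u(1),\ldots,u(N)\in[0,\infty]$, $\delta,\varepsilon\in(0,1]$ and $\Delta\ge0$. There is a set $E\subset\{1,\ldots,N\}$ with
\[
|E|\le C\,\frac{\Delta+\log(e+N\delta)}{\varepsilon^2\delta}
\]
and the following property. Let $n\le N$ satisfy $n\notin E$ and $u(n)\le1$, and put $v=u(n)\vee\delta$. Then there are a power of two $q$ and a set $G\subset\{1,\ldots,n-2q\}$ with $|G|=q$ such that
\[
\max_{k\in G}u(k)\le(1+\varepsilon)v\qquad\mbox{and}\qquad\frac{\Delta+\log(en/q)}{q}\le\varepsilon v.
\]
\end{lemma}

\begin{proof}
Consider the levels $\delta_i=(1+\varepsilon)^i\delta$, $i\ge0$, that do not exceed $2$. Let $q_i$ be the smallest power of two which is at least
\[
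x_i=\frac{2[\Delta+1+\log(e+N\delta_i)]}{\varepsilon\delta_i}.
\]
Since $x_i\ge2$, we have $q_i\le2x_i$. Let $G_i=\{k\le N:u(k)\le\delta_i\}$, and let $E$ be the union over $i$ of the first $3q_i$ elements of $G_i$ (all of $G_i$ if it has fewer). Then
\[
|E|\le\frac{12}{\varepsilon\delta}\sum_{i\ge0}\frac{\Delta+1+\log(e+N\delta)+i\varepsilon}{(1+\varepsilon)^i}\le C\,\frac{\Delta+\log(e+N\delta)}{\varepsilon^2\delta}.
\]

Given $n$ as in the statement, let $i$ be the first index with $u(n)\le\delta_i$, so that $\delta_i\le(1+\varepsilon)v\le2$. As $n\in G_i\setminus E$, at least $3q_i$ elements of $G_i$ precede $n$. The first $q_i$ of them form a set $G\subset\{1,\ldots,n-2q_i\}$. Finally $q_i\ge1/\delta_i$, so $n/q_i\le N\delta_i$ and $[\Delta+\log(en/q_i)]/q_i\le\varepsilon\delta_i/2\le\varepsilon v$.
\end{proof}

\begin{theorem}\label{thm:main}
There are universal constants $\kappa_0\ge1$ and $C$ such that the rule \eqref{eq:rule} has the following properties, for any family of procedures and all $N\ge1$, $\delta\in(0,1]$ and $\Delta\ge\min_m\Delta_m$. Put $B=C\delta^{-1}[\Delta+\log(e+N\delta)]$.
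\begin{enumerate}
\item[(i)] For every $P_s$,
\[
\E_s\,\#\left\{n\le N:\ h^2(s,\hs_{\hm_n,n})>\kappa_0\left(L^*_\Delta(n)\vee\delta\right)\right\}\le B.
\]
\item[(ii)] For any $u(1),\ldots,u(N)\in[0,1]$ there is a set $E$ with $|E|\le B$ such that
\[
\E_s\left[h^2(s,\hs_{\hm_n,n})\right]\le\kappa_0\left(u(n)\vee\delta\right)\qquad\mbox{for all }n\le N,\ n\notin E,
\]
and for every $P_s$ satisfying $R^*_\Delta(k)\le u(k)$ for all $k\le N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Lemma~\ref{lem:count} with $\varepsilon=1$ to the realized sequence $u=L^*_\Delta$. Let $n\notin E$, and let $v$, $q$ and $G$ be as in that lemma. Then $\Delta\le qv\le n$, so \eqref{eq:proj} applies to the index $m$ that attains $L^*_\Delta(n)$. Lemma~\ref{lem:pilot} holds for all $G$ at once and may thus be used with this random set. We obtain
\[
h^2(s,\hs_{\hm_n,n})\le Cv+8Z_n.
\]
With $\kappa_0=C+8$, a failure at $n$ therefore implies that $n\in E$ or $Z_n>\delta$. By Markov's inequality,
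\[
\sum_{n\le N}\Pb_s[Z_n>\delta]\le\sum_{n\le N}\min\left\{1,\frac{C}{n\delta}\right\}\le\frac{C\log(e+N\delta)}{\delta},
\]
which proves (i). For (ii), apply Lemma~\ref{lem:count} to the given sequence, take expectations in \eqref{eq:proj} with $m$ attaining $R^*_\Delta(n)$, and use the second part of Lemma~\ref{lem:pilot}.
\end{proof}

The bound in (i) is optimal. This remains true if one allows any factor $\kappa$, any estimator, and the knowledge of $N$ and $\delta$. In our lower bounds $\Xcal=[0,1]^\N$ and $\mu$ is the uniform distribution. This space is isomorphic to $[0,1]$ with the Lebesgue measure, so they hold on the interval as well.

\begin{theorem}\label{thm:count}
Let $\kappa\ge1$, $M\ge2$, $N\ge11$ and $0<\delta\le1/(16\kappa)$. There are $M$ procedures such that, for any estimators $\ts_n=\ts_n(X_1,\ldots,X_n)$, some density $s$ satisfies
\[
\E_s\,\#\left\{n\le N:\ h^2(s,\ts_n)>\kappa\left(\min_mL_m(n)\vee\delta\right)\right\}\ge\min\left\{\frac N4,\ \frac{\log(1+MN\delta)}{192\,\kappa\delta}\right\}.
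\]
\end{theorem}

The two bounds match when $\Delta_m=\Delta=\log M$. Indeed, $\log M+\log(e+N\delta)$ is of the order of $\log(1+MN\delta)$ if $N\delta\ge1$. If $N\delta<1$, the lower bound is of order $N$.

\subsection{Comments}\label{sub:comments}

\paragraph{Almost every sample size}
A set of integers has density one if the proportion of $\{1,\ldots,N\}$ that it contains tends to one. Let $\Delta(n)\ge1\vee\min_m\Delta_m$ be nondecreasing, with $\Delta(2n)=O(\Delta(n))$.

\begin{corollary}\label{cor:H}
Let $u(n)\in[0,1]$ satisfy $nu(n)/\Delta(n)\to\infty$. There is a set $\mathcal N$ of density one such that
\[
\E_s\left[h^2(s,\hs_{\hm_n,n})\right]\le\kappa_0u(n)\qquad\mbox{for all }n\in\mathcal N,
\]
for every $P_s$ with $R^*_{\Delta(k)}(k)\le u(k)$ for all $k$.
\end{corollary}

\begin{proof}
For large $N=2^j$, use Theorem~\ref{thm:main}(ii) with $\Delta=\Delta(N)$ and $\delta=\min_{N/2<n\le N}u(n)$. Since $N\delta/\Delta\to\infty$, only $o(N)$ integers of $(N/2,N]$ are exceptional.
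\end{proof}

For a finite family and a given $P_s$, take $u(n)=\min_mR_m(n)$. The only requirement is then $nu(n)\to\infty$, which says that the problem is not parametric. For an infinite family, the weights $\Delta_m=\log(m(m+1))$ allow a comparison with the best of the first $n^b$ procedures, for any $b$, provided that the oracle risk is of larger order than $\log n/n$.

There is also an almost sure form. If $\Delta(n)=O(\log n)$, then almost surely
\[
h^2(s,\hs_{\hm_n,n})\le\kappa_0\left(L^*_{\Delta(n)}(n)\vee\frac{(\log n)^3}{n}\right)
\]
on a set of density one. Indeed, by Theorem~\ref{thm:main}(i), the expected proportion of failures in $(2^{j-1},2^j]$ is $O(j^{-2})$, which is summable.

\paragraph{The exceptional set is needed}
One cannot replace ``density one'' by ``all large $n$'', even for a fixed density and a slowly vanishing remainder.

\begin{proposition}\label{prop:infinite}
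Let $\delta_n>0$ tend to $0$. There are two procedures such that, for any estimators $\ts_n$, some density $s$ satisfies
\[
\limsup_{n\to\infty}\frac{\E_s[h^2(s,\ts_n)]}{\min\{R_1(n),R_2(n)\}+\delta_n}=\infty.
\]
\end{proposition}

\paragraph{A cumulative form}
Integrate Theorem~\ref{thm:main}(i) over $\delta\in[1/N,1]$ and bound the count by $N$ for smaller $\delta$. This gives
\[
\E_s\sum_{n\le N}\left(h^2(s,\hs_{\hm_n,n})-\kappa_0L^*_\Delta(n)\right)_+\le C\,[\Delta+\log(eN)]\log(eN).
\]
In contrast with the cumulative bounds of \cite{Yang,EGR}, the oracle may change procedure at every step at no cost, and a gain at one sample size cannot offset a loss at another.

\paragraph{Practical aspects}
The average over permutations only serves to get the exact logarithm. With the single choice of weights $\Delta_m+\log n$, the same proof applies with $\Delta+\log N$ in place of $\Delta$. For $M$ procedures the rule then requires $Mn$ estimators and $O(M^2n^2)$ tests. We have not tried to optimize $\kappa_0$, and the value given by the proof is large.

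\section{About the choice of $V$}\label{sec:V}

\subsection{Adapting to $V$}
Fix $n\ge2$. In Section~\ref{sub:two}, take the candidates $(m,n-\lceil n/V\rceil)$ for $2\le V\le n$, with weights $\Delta_m+\log(V(V-1))$. A repeated candidate keeps its smallest weight. Theorem~\ref{thm:split} gives
\begin{equation}\label{eq:allV}
\E_s\left[h^2(s,\ts)\right]\le C\inf_{m\in\Mcal}\ \inf_{2\le V\le n}\left\{R_m\left(n-\left\lceil\frac nV\right\rceil\right)+\frac{V(\Delta_m+\log V)}{n}\right\}.
\end{equation}
Thus one estimator achieves \eqref{eq:BMM} for all $V$ at once, at the price of the term $\log V$. If a selected full-sample estimator is wanted, one uses $\ts$ as the pilot in \eqref{eq:rule}. By \eqref{eq:proj}, this adds $R_m(n)$ inside the braces.

\subsection{Which oracle inequalities are possible}
Every oracle inequality that is valid for arbitrary procedures obeys a constraint of Kraft type.

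\begin{theorem}\label{thm:kraft}
Let $\Ccal$ be a finite set of pairs $a=(m,k)$ with $1\le k\le n$, and put $p_a=n-k$. Let $r_a>0$ be arbitrary numbers, $\kappa\ge1$ and $a_0\in\Ccal$. There are procedures with the following property. If an estimator $\ts$ based on $n$ observations satisfies
\begin{equation}\label{eq:hyp}
\E_s\left[h^2(s,\ts)\right]\le\kappa\min_{a=(m,k)\in\Ccal}\{R_m(k)+r_a\}\qquad\mbox{for all densities }s,
\end{equation}
then
\begin{equation}\label{eq:kraft}
\sum_{a\ne a_0,\ r_a\le1/(64\kappa)}\frac{\exp(-64\kappa\,p_ar_a)}{p_a+1}\le1024\,e\,\kappa^2\,r_{a_0}.
\end{equation}
\end{theorem}

\paragraph{A fixed value of $V$}
Take $M\ge2$ candidates with the same $p$ and the same $r\le1/(64\kappa)$, and let $x=(p+1)r$. Then \eqref{eq:kraft} gives $M-1\le C\kappa^2xe^{64\kappa x}$, hence $M\le e^{C\kappa^2x}$. In all cases, therefore,
\[
r\ge\frac{1}{C\kappa^2}\min\left\{1,\frac{\log M}{p+1}\right\}.
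\]
With $p=n/V$, this shows that the factor $V$ in \eqref{eq:BMM} is not an artifact of the method of \cite{BMM}: no estimator can remove it. With $p=0$, it is the impossibility announced in the introduction.

\paragraph{An unknown value of $V$}
Suppose that the remainder is at most $A/n$ for some candidate, as in \eqref{eq:allV} for $V=2$ and a bounded weight. By \eqref{eq:kraft}, the remainder $r$ of any other candidate with $p=n/V\ge1$ either exceeds $1/(64\kappa)$ or satisfies
\[
r\ge\frac{V}{64\kappa n}\log\frac{V}{C\kappa^2A}.
\]
The term $\log V$ in \eqref{eq:allV} is thus unavoidable, already with two procedures.

\paragraph{The general case}
Let $p_a\ge1$ for all $a$. Theorem~\ref{thm:split}, with $w_a=p_ar_a-\log(en/p_a)$, says that \eqref{eq:hyp} can be achieved with a universal $\kappa$ as soon as
\[
\sum_a\frac{\exp(-p_ar_a)}{p_a}\le\frac1{en}.
\]
When the smallest remainder is of order $1/n$, this is the necessary condition \eqref{eq:kraft} up to the values of the constants.

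\section{Kullback-Leibler loss: the constant one}\label{sec:KL}
In this section $P_s$ has a density $s$, and $K(s,t)=\int s\log(s/t)\,d\mu\in[0,\infty]$. We put
\[
K^*_\Delta(k)=\min_{\Delta_m\le\Delta}\E_s[K(s,\hs_{m,k})].
\]
The tests are replaced by progressive mixtures \cite{Barron,Catoni,Yang}, run on shorter and shorter blocks, each of which inherits the output of the previous one. Related devices appear in \cite{EGR}, where predictors enter as time goes on, and in \cite{Mono}, where a current estimator is kept until it is displaced.

Start with a fixed density $t_0$ as the \emph{current estimator}. Let $q$ decrease through the powers of two, from the largest one with $2q<n$ down to $1$, and do the following at stage $q$.
\begin{itemize}
\item Give the prior mass $(q/n)^2e^{-\Delta_m}/n$ to $\hs_{m,k}$, for $m\in\Mcal$ and $1\le k\le n-2q$. Give the remaining mass, which is at least $1-(q/n)^2$, to the current estimator.
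\item For $n-2q<i\le n-q$, let $f_i$ be the posterior mean of these densities given the observations $X_j$, $n-2q<j<i$. Put $f_i=t_0$ if the marginal likelihood vanishes.
\item Take the average of the $q$ densities $f_i$ as the new current estimator.
\end{itemize}
The last current estimator is denoted by $s^*_n$.

\begin{theorem}\label{thm:KL}
Let $u(1),\ldots,u(N)\in[0,\infty]$, $\delta,\varepsilon\in(0,1]$ and $\Delta\ge\min_m\Delta_m$. There is a set $E$ with $|E|\le C\varepsilon^{-2}\delta^{-1}[\Delta+\log(e+N\delta)]$ such that
\[
\E_s[K(s,s^*_n)]\le(1+6\varepsilon)\left(u(n)\vee\delta\right)
\]
for all $n\le N$ with $n\notin E$ and $u(n)\le1$, and for every $s$ satisfying $K^*_\Delta(k)\le u(k)$ for all $k\le N$.
\end{theorem}

\begin{proof}
Consider stage $q$. Denote by $t_c$ the densities in the prior, by $\pi_c$ their masses, and by $t'$ the output of the stage. The $t_c$ depend only on $X_1,\ldots,X_{n-2q}$, and with products over the block,
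\[
\prod_if_i(X_i)=\sum_c\pi_c\prod_it_c(X_i).
\]
Let $H$ be a finite set of indices with $\pi_c\ge\pi$ for $c\in H$. By the inequality between the arithmetic and geometric means,
\[
\sum_i\log\frac{s(X_i)}{f_i(X_i)}\le\frac1{|H|}\sum_{c\in H}\sum_i\log\frac{s(X_i)}{t_c(X_i)}+\log\frac1{\pi|H|}.
\]
The negative parts of all these logarithms are integrable. Taking expectations and using the convexity of $K(s,\cdot)$, we get
\begin{equation}\label{eq:prog}
\E_s[K(s,t')]\le\frac1{|H|}\sum_{c\in H}\E_s[K(s,t_c)]+\frac1q\log\frac1{\pi|H|}.
\end{equation}

When $H$ consists of the current estimator, \eqref{eq:prog} shows that stage $q$ increases the risk by at most $-q^{-1}\log(1-q^2/n^2)\le2q/n^2$. The sum of these quantities over all stages is at most $2/n$.

Now take $E$, $v$, $q$ and $G$ from Lemma~\ref{lem:count}. At stage $q$, let $H$ consist of the pairs $(m(k),k)$ with $k\in G$, where $m(k)$ attains $K^*_\Delta(k)$. Then $\pi|H|=(q/n)^3e^{-\Delta}$ is admissible in \eqref{eq:prog}. Adding the cost of the later stages,
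\[
\E_s[K(s,s^*_n)]\le\max_{k\in G}u(k)+\frac{\Delta+3\log(n/q)}{q}+\frac2n\le(1+\varepsilon)v+3\varepsilon v+2\varepsilon v.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:KL}
Let $\Delta(n)$ be as in Section~\ref{sub:comments}, and let $u(n)\in[0,\infty]$ satisfy $u(n)\le1$ for large $n$ and $nu(n)/\Delta(n)\to\infty$. Along a set of density one,
\[
\E_s[K(s,s^*_n)]\le(1+o(1))\,u(n),
\]
uniformly over the densities $s$ such that $K^*_{\Delta(k)}(k)\le u(k)$ for all $k$.
\end{corollary}

\begin{proof}
Argue as for Corollary~\ref{cor:H}, letting $\varepsilon$ tend to $0$ so slowly with $N=2^j$ that the bound on $|E|$ remains $o(N)$.
\end{proof}

In particular, take any countable family of procedures. The single estimator $s^*_n$ is asymptotically at least as good as each of them, at each density where that procedure is consistent at a nonparametric rate, for almost every $n$.

Another consequence concerns adaptation. Let $S_1,S_2,\ldots$ be arbitrary sets of densities whose minimax Kullback-Leibler risks $\varrho_m(n)$ satisfy $\varrho_m(n)\to0$ and $n\varrho_m(n)\to\infty$. Choose $\Acal_m$ with maximal risk over $S_m$ at most $u(n)=(1+1/n)\varrho_m(n)$. Then, for every $m$,
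\[
\sup_{s\in S_m}\E_s[K(s,s^*_n)]=(1+o(1))\,\varrho_m(n)
\]
along a set of density one. Adaptation with the exact minimax constant is therefore always possible in this sense, with no condition on the entropy of the sets or on the regularity of the rates.

\section{Proofs of the lower bounds}\label{sec:P}

\subsection{Boxes with one displaced face}
Let $g$ be a density on $[0,1]^\N$ and $I$ a finite set of coordinates on which $g$ does not depend. Given $\vartheta_i\in(0,1/2]$ for $i\in I$, define
\[
s_i(x)=\frac{g(x)\,\1\{x_i>\vartheta_i\}}{1-\vartheta_i}.
\]
A \emph{model of type $(\vartheta,\eta,k)$} is a set $\{s_i,\,i\in J\}$ with $\vartheta_i=\vartheta$ for all $i\in J$ and $|J|=\lceil\eta(1-\vartheta)^{-k}\rceil$. Its maximum likelihood estimator returns the first $s_j$ such that the $j$-th coordinate of every observation exceeds $\vartheta$, and the first element of the model if there is no such $j$.

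\begin{lemma}\label{lem:box}
\begin{enumerate}
\item[(a)] Let $s_i$ belong to a model of type $(\vartheta,\eta,k)$. Under $s_i$, the maximum likelihood estimator based on at least $k$ observations equals $s_i$ with probability at least $1-\eta$, and its Hellinger risk is at most $\eta\vartheta$.
\item[(b)] For any estimator $\ts$ based on $n$ observations, the events $F_i=\{h^2(s_i,\ts)\le\vartheta_i/8\}$ are disjoint. Moreover $h^2(g,\ts)>\vartheta_i/8$ on $F_i$, and $\Pb_g[F_i]\ge(1-\vartheta_i)^n\,\Pb_{s_i}[F_i]$.
\item[(c)] If $\E_{s_i}[h^2(s_i,\ts)]\le\vartheta_i/16$ for all $i\in I$, then
\[
\E_g[h^2(g,\ts)]\ge\frac1{16}\sum_{i\in I}\vartheta_i(1-\vartheta_i)^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$, a direct computation gives
\[
h^2(s_i,s_j)=1-\sqrt{(1-\vartheta_i)(1-\vartheta_j)}\ge\frac{\vartheta_i+\vartheta_j}2,\qquad h^2(g,s_i)=1-\sqrt{1-\vartheta_i}>\frac{\vartheta_i}2.
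\]
Under $s_i$, each coordinate $j\in J\setminus\{i\}$ is uniform, so it exceeds $\vartheta$ in all the observations with probability at most $(1-\vartheta)^k$. Since $(|J|-1)(1-\vartheta)^k\le\eta$ and $h^2(s_i,s_j)=\vartheta$ within the model, (a) follows.

The first two assertions of (b) follow from the triangle inequality, because $h(s_i,s_j)\ge(\sqrt{\vartheta_i}+\sqrt{\vartheta_j})/2$ and $h(g,s_i)>2\sqrt{\vartheta_i/8}$. The third follows from $g\ge(1-\vartheta_i)s_i$.

Under the assumption of (c), Markov's inequality gives $\Pb_{s_i}[F_i]\ge1/2$. By (b), $\E_g[h^2(g,\ts)]\ge\sum_i(\vartheta_i/8)\Pb_g[F_i]$, and (c) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
Take $g=1$ and $\vartheta=8\kappa\delta\le1/2$. Let $p$ be the largest integer in $[1,N]$ such that
\begin{equation}\label{eq:p}
p\,e^{2p\vartheta}<NM/8.
\end{equation}
It exists because $NM/8\ge22/8>e$. For $1\le b\le\lfloor N/p\rfloor$, consider the block of sample sizes $T_b=\{(b-1)p+1,\ldots,bp\}$. For each $b$ and each $m\in\{2,\ldots,M\}$, choose a model $S_{m,b}$ of type $(\vartheta,1/4,(b-1)p)$, using disjoint sets of coordinates for different models. At the sample sizes in $T_b$, let $\Acal_m$ be the maximum likelihood estimator on $S_{m,b}$. At all other sizes let it return $g$. The procedure $\Acal_1$ always returns $g$.

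Given the estimators $\ts_n$, let $W$ be the largest expected number of failures when $s$ is $g$ or one of the finitely many $s_i$. Suppose that $W\le p/4$, and write $F_{i,n}=\{h^2(s_i,\ts_n)\le\kappa\delta\}$.

If $s_i\in S_{m,b}$ and $n\in T_b$, then under $s_i$ the oracle loss vanishes with probability at least $3/4$, by Lemma~\ref{lem:box}(a). When it does, the estimator fails unless $F_{i,n}$ occurs. Hence
\[
\sum_{n\in T_b}\Pb_{s_i}[F_{i,n}]\ge\frac{3p}4-W\ge\frac p2.
\]
Under $g$ the oracle loss always vanishes. By Lemma~\ref{lem:box}(b), for a given $n$ the events $F_{i,n}$ are disjoint and each of them implies a failure. Therefore
\[
W\ge\sum_b\sum_{m=2}^M|S_{m,b}|\,(1-\vartheta)^{bp}\,\frac p2\ge\left\lfloor\frac Np\right\rfloor\frac{(M-1)p}{8}(1-\vartheta)^p\ge\frac{NM}{32}e^{-2p\vartheta}.
\]
By \eqref{eq:p} the right-hand side exceeds $p/4$, a contradiction. Thus $W>p/4$.

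If $p=N$, the proof is complete. Otherwise $y=(p+1)\vartheta$ satisfies $e^{3y}-1\ge ye^{2y}\ge NM\vartheta/8=\kappa MN\delta$. It follows that $2p\ge p+1\ge\log(1+MN\delta)/(24\kappa\delta)$, which gives the announced bound. \qed

\subsection{Proof of Theorem~\ref{thm:kraft}}
Take $g=1$ and $\eta=1/(32\kappa)$. For each $a=(m,k)$ that appears in the sum \eqref{eq:kraft}, set
\[
\vartheta_a=\max\left\{32\kappa r_a,\ \frac1{2(p_a+1)}\right\}\le\frac12.
\]
At size $k$, let $\Acal_m$ be the maximum likelihood estimator on a model of type $(\vartheta_a,\eta,k)$, with disjoint sets of coordinates for different $a$. In all other cases, and in particular for $a_0$, the procedures return $g$.

At each density of the model attached to $a$, \eqref{eq:hyp} and Lemma~\ref{lem:box}(a) bound the risk of $\ts$ by $\kappa(\eta\vartheta_a+r_a)\le\vartheta_a/16$. At $g$, \eqref{eq:hyp} bounds it by $\kappa r_{a_0}$. Lemma~\ref{lem:box}(c) then yields
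\[
\kappa r_{a_0}\ge\frac{\eta}{16}\sum_a\vartheta_a(1-\vartheta_a)^{p_a}\ge\frac{\eta}{16}\sum_a\frac{\exp(-1-64\kappa p_ar_a)}{2(p_a+1)},
\]
where we used $1-\vartheta_a\ge e^{-2\vartheta_a}$ and $2p_a\vartheta_a\le1+64\kappa p_ar_a$. This is \eqref{eq:kraft}. \qed

\subsection{Proof of Proposition~\ref{prop:infinite}}
Let $\mathcal G$ be a countable set of densities, each depending on finitely many coordinates, which is dense for the $\mathbb L_1$-distance in the set of all densities. Attach to each $n$ a triple $(g,\vartheta,\eta)\in\mathcal G\times\{1/2,1/3,\ldots\}^2$, in such a way that every triple is used infinitely often. At size $n$, let $\Acal_1$ return $g$, and let $\Acal_2$ be the maximum likelihood estimator on a model of type $(\vartheta,\eta,n)$ built on $g$.

Suppose that the conclusion fails for some sequence $(\ts_n)$. Then every density belongs to one of the sets
\[
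\Omega_\kappa=\left\{s:\ \E_s[h^2(s,\ts_n)]\le\kappa\left(\min\{R_1(n),R_2(n)\}+\delta_n\right)\mbox{ for all }n\ge\kappa\right\},\qquad\kappa=1,2,\ldots
\]
These sets are closed in $\mathbb L_1$. Indeed, the risks of any estimator based on $n$ observations at $s$ and at $s'$ differ by at most $n\|s-s'\|_1+\|s-s'\|_1^{1/2}$. By Baire's theorem, some $\Omega_\kappa$ contains all the densities within distance $2\vartheta$ of some $g\in\mathcal G$, for some $\vartheta\in\{1/2,1/3,\ldots\}$.

Put $\eta=1/(32\kappa)$ and choose $n\ge\kappa$, attached to $(g,\vartheta,\eta)$, so large that $\kappa\delta_n<\eta\vartheta/16$. The densities $s_i$ of the corresponding model satisfy $\|s_i-g\|_1=2\vartheta$, so they belong to $\Omega_\kappa$. The risk of $\ts_n$ at each of them is thus at most $\kappa(\eta\vartheta+\delta_n)\le\vartheta/16$. By Lemma~\ref{lem:box}(c), its risk at $g$ is at least $\eta\vartheta/16$. But $g\in\Omega_\kappa$ and $R_1(n)=0$ at $g$, so this risk is at most $\kappa\delta_n$, a contradiction. \qed

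\end{document}
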